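\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\im}{\mathrm{i}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}

\title{Exact and Efficient Covariate Adjustment in Clinical Trials\\ from Randomization Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficient covariate-adjusted inference under schemes such as minimization is justified by assuming that patients are independent and identically distributed (i.i.d.). This article determines what it costs to drop that assumption, for bounded outcomes and every sequential design whose assignment probabilities are bounded away from zero. We construct a confidence interval for the sample average treatment effect, centred at an augmented inverse propensity weighted (AIPW) estimator, that has at least nominal coverage at every sample size and for every fixed sequence of patients. We find its asymptotic length when patients happen to be i.i.d., and prove a matching lower bound under additive errors. The optimal length depends on the probability of treatment given a few randomly chosen assignments. Validity from randomization alone costs nothing to first order if and only if two independent runs of the design have vanishing overlap. Two-arm Pocock--Simon minimization with the variance criterion has this property. Its standard analysis, in contrast, can be made inconsistent by one patient from a site that recruits nobody else.
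\end{abstract}

\noindent\textbf{Keywords}: Covariate-adaptive randomization; Design-based inference; Efficiency bound; Finite-sample coverage; Minimization

\section{Introduction}

The appeal of a randomized trial is that its conclusions rest on a mechanism the investigators control. Covariate adjustment should improve precision without weakening that guarantee. For covariate-adaptive randomization (CAR), Bugni et al.\ (2018), Ye et al.\ (2022) and others have removed the need for a correct outcome model. Bannick et al.\ (2023) show that a calibrated AIPW estimator, with a parametric or machine learning working model, has the same limiting distribution under all common CAR schemes, including the minimization of Pocock and Simon (1975). Matching efficiency bounds are given by Armstrong (2022) and Rafi (2023).

This theory assumes that patients are i.i.d., which investigators do not control. Sites open and close, and prognosis drifts during recruitment. For complete and stratified randomization, the finite-population theory of Neyman (1923) makes the assumption unnecessary (Lin, 2013; Liu and Yang, 2020; Wang and Chan, 2026). Klosin and Roth (2026) study standard errors for more complicated designs. Under a general sequential design, however, the estimator need not be asymptotically normal, so a standard error is not enough.

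Existing randomization-based methods for sequential designs each give something up. Re-randomization tests (Simon, 1979) are exact only for a sharp null hypothesis. Martingale methods (Sengupta et al., 2025; Li and Zhao, 2026) handle average effects, but they weight each patient by the assignment probability in force at enrollment. For a biased coin with probability $0.9$, this multiplies the residual variance contributed by each untied step by $2.78$. Concentration inequalities give finite-sample coverage for sequential designs (Howard et al., 2021) and classical ones (Freidling, 2026; Sandoval et al., 2026), with critical values above the normal quantile. For an i.i.d.\ mean, Austern and Mackey (2022) show that this last loss can be avoided. We know of no interval under minimization that is valid by randomization alone and as short as the i.i.d.\ Wald interval, and of no efficiency bound saying when one can exist.

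We provide both. We first show that the issue is real: one atypical patient can make the standard estimators inconsistent under minimization (Theorem~\ref{t:fail}). We then show that a single trial reveals the randomization distribution of the AIPW estimator up to convolution with a normal law, whether or not that distribution is normal (Theorem~\ref{t:law}). This gives an interval with finite-sample coverage (Theorem~\ref{t:ci}). After conditioning on a few assignments, the construction applies to every design with a random element (Theorem~\ref{t:pin}), and its length cannot be improved under additive errors (Theorem~\ref{t:lb}). Finally, we characterize the designs for which this length equals the i.i.d.\ one (Theorem~\ref{t:iff}) and show that minimization is among them (Theorem~\ref{t:ps}).

Three tools are borrowed. The use of two independent copies to prove a conditional limit theorem is due to Hoeffding (1952) and Diaconis and Freedman (1984). Maximizing over a confidence set for a nuisance parameter follows Berger and Boos (1994). That conditioning on a few random coordinates removes most pairwise dependence is the pinning lemma of Montanari (2008) and Raghavendra and Tan (2012).

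\section{Setup, Estimator, and Assumptions}

A trial has $k$ arms and $n$ patients, indexed in order of enrollment. Patient $i$ has baseline covariates $X_i$, which include a stratum $Z_i\in\{1,\dots,L\}$, and potential responses $Y_i=(y_{i1},\dots,y_{ik})^T\in[0,1]^k$. The patient is assigned to arm $A_i$, and $y_{iA_i}$ is observed. Let $n(z)$ be the size of stratum $z$ and $n_a(z)$ the number of its patients in arm $a$. For a contrast $c\ne0$ with $\sum_ac_a=0$ and $\sum_a|c_a|\le2$, the target is
\[
\tau_n=\frac1n\sum_{i=1}^nc^TY_i .
\]

The \emph{design} is the distribution of $A=(A_1,\dots,A_n)$. It is known and may depend on the covariates in any way, but not on the responses. Write $p_{ia}=P(A_i=a\mid A_1,\dots,A_{i-1})$. Unless stated otherwise, patients are fixed and only $A$ is random. An interval is \emph{valid} if it covers $\tau_n$ with probability at least $1-\alpha$ for all values of the covariates, the potential responses, and any random numbers it uses. Put $\zeta=\Phi^{-1}(1-\alpha/2)$.

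Fix $\eps\in(0,1/k]$. The estimator has two inputs, neither depending on $A$. The first is a vector of predictions $\hat\mu(X_i)\in[0,1]^k$, with residuals $r_i=Y_i-\hat\mu(X_i)$. Predictions learned within the trial are treated in Section~\ref{s:ml}. The second is a working propensity $q_i=(q_{i1},\dots,q_{ik})^T$, a probability vector with entries at least $\eps$. Define
\[
N_a(z)=\frac1{n(z)}\sum_{j:Z_j=z}\frac{I(A_j=a)}{q_{ja}},\qquad
w_{ia}(A)=\frac{I(A_i=a)}{q_{ia}\max\{N_a(Z_i),1/2\}},
\]
and
\begin{equation}\label{e:est}
\hat\tau=\frac1n\sum_{i,a}c_a\{\hat\mu_a(X_i)+w_{ia}(A)r_{ia}\}.
\end{equation}
If every $q_i$ equals the target allocation $\pi$ and every $N_a(z)\ge1/2$, this is the $Z$-calibrated AIPW estimator of Bannick et al.\ (2023). Its error is
\[
\sqrt n(\hat\tau-\tau_n)=T(A,r),\qquad T(A,r)=n^{-1/2}\sum_{i,a}c_a\{w_{ia}(A)-1\}r_{ia}.
\]

Two known numbers summarize the design. Let $\xi(A)\in\mathbb R^{nk}$ have entries $I(A_i=a)-q_{ia}$, and let $A'$ and $A''$ be independent runs of the design on the same patients. The \emph{overlap} is
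\begin{equation}\label{e:rho}
\rho=\big[E\{n^{-1}\xi(A')^T\xi(A'')\}^2\big]^{1/2}.
\end{equation}
When $q_{ia}=1/k$, the quantity in braces is the fraction of patients on whom the two runs agree, minus $1/k$. Next, let $G_i=I(\min_ap_{ia}\ge2\eps)$. Then $\beta=E\sum_i(1-G_i)$ is the expected number of steps at which some arm is nearly excluded.

Our coverage guarantee needs no assumption. The following three are used to study length.

\begin{assumption}[Random element]\label{a:pos}
For all $n$, $i$ and $a$, $p_{ia}\ge4\eps$.
\end{assumption}

\begin{assumption}[Random sampling]\label{a:iid}
The $(Y_i,X_i)$ are i.i.d., with $P(Z=z)>0$ for all $z$. The design, $q$ and $\hat\mu$ are determined by $\cZ=(Z_1,\dots,Z_n,W)$, where $W$ is auxiliary information that is conditionally independent of $\{(Y_i,X_i)\}_{i\le n}$ given $Z_1,\dots,Z_n$.
\end{assumption}

\begin{assumption}[Additive errors]\label{a:add}
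For every $a$, $y_a=\mu_a(X)+e$, where $E(e\mid X)=0$ and $\sigma^2(z)=E(e^2\mid Z=z)>0$ for all $z$.
\end{assumption}

Assumption~\ref{a:pos} gives $\beta=0$. It holds for minimization with any imbalance criterion, provided the coin gives each arm a positive probability. It imposes no balance, Markov or mixing property. Assumption~\ref{a:iid} is the usual setting for CAR. Assumption~\ref{a:add} is used only for lower bounds. It includes the case of no treatment effect, and it is the setting in which Neyman's variance bound is exact for the residuals.

\section{Finite-Sample and Asymptotic Results}

\subsection{Failure of Standard Estimators without Random Sampling}

Consider two-arm minimization on site and sex, with equal weights and the variance criterion. The arm that gives the smaller sum of squared marginal imbalances is chosen with probability $p\in(1/2,1)$, and ties are broken by a fair coin.

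\begin{theorem}[Inconsistency caused by one patient]\label{t:fail}
There is a distribution on the four strata formed by two sites and two sexes such that the following holds for all $p\in(1/2,1)$, apart from isolated values. Let one patient come from a third site, let the strata of all others be i.i.d.\ from this distribution, and let $z$ be any of the four strata.

\noindent(i) If that patient is enrolled first, $n_1(z)/n(z)$ converges in probability to a limit different from $1/2$. For the responses $y_{i1}=y_{i2}=I(Z_i=z)$, the difference in sample means has a nonzero limit.

\noindent(ii) If that patient is enrolled at position $\lfloor n/2\rfloor$ and $y_{i1}=y_{i2}=I(Z_i=z,\ i>n/2)$, both the difference in sample means and the estimator post-stratified on the four strata have nonzero limits.

\noindent In both cases $\tau_n=0$, and the sign of the error is determined by the arm of that patient. Without the patient, these estimators are consistent.
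\end{theorem}

All proofs are in the Appendix. The post-stratified estimator is the joint calibration estimator of Bannick et al.\ (2023) when $X=Z$, so its Wald interval has coverage tending to zero in (ii). The cause is that the imbalance at the third site is never corrected, which breaks the symmetry between the arms for the rest of the trial. The bias in our example is numerically small, but it does not decrease with $n$. Liu et al.\ (2025) found a related shift under unequal allocation. Here the allocation is equal.

\subsection{Estimating the Randomization Distribution}

We impute each residual vector using the sequential probabilities,
\[
\hat r_{ia}=G_i\,I(A_i=a)\,r_{ia}/p_{ia},
\]
with $\hat r_i=0$ when $G_i=0$, and rerun the design on the imputed population. These probabilities are used only to assess the error of $\hat\tau$, so they do not inflate its variance. Let $E'$ denote the average over a fresh run $A'$, and let $\hat r(z)$ and $r(z)$ be the means of $\hat r_i$ and $r_i$ in stratum $z$. Define
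\begin{align*}
\hat v&=\frac1n\sum_{i,a}c_a^2\,\frac{1-q_{ia}-p_{ia}}{q_{ia}}\,\hat r_{ia}^2+\sum_z\frac{n(z)}n\{c^T\hat r(z)\}^2,\\
\hat\psi(t)&=e^{t^2\hat v/2}\,E'\exp\{\im tT(A',\hat r)\}.
\end{align*}
Both are functions of the observed data. Let $\varphi$ be the characteristic function of $\sqrt n(\hat\tau-\tau_n)$ under the design, and let
\[
D=\frac1n\sum_i\big[c^T\{r_i-r(Z_i)\}\big]^2\in[0,4].
\]

\begin{theorem}[The randomization distribution up to a normal factor]\label{t:law}
There is a constant $C_0>0$, depending only on $k$, $L$ and $\eps$, such that for every design, every fixed set of patients and every $t\in[0,1]$,
\begin{equation}\label{e:eta}
E\big|\hat\psi(t)-\varphi(t)e^{-t^2D/2}\big|^2\le\eta^2,\qquad\text{where}\quad\eta^2=C_0\Big(\rho+\frac{1+\beta}{\sqrt n}\Big).
\end{equation}
\end{theorem}

Neyman showed that, under complete randomization, the variance can be estimated up to an additive term measuring effect heterogeneity. Here that term is $D$. Theorem~\ref{t:law} extends his result from the variance to the whole distribution, and to every design with small $\eta$. The estimator may be biased, and its distribution may be far from normal.

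\subsection{Exact Coverage and Asymptotic Length}

For a distribution $F$ on $\mathbb R$, let $\varphi_F$ be its characteristic function and $Q_F(u)=\inf\{x\ge0:F([-x,x])\ge u\}$. Let $\mathcal F$ be the set of $F$ such that
\[
\int_0^1\big|\hat\psi(t)-\varphi_F(t)e^{-t^2d/2}\big|^2dt<\eta\quad\text{for some }d\in[0,4].
\]
Our interval is
\begin{equation}\label{e:ci}
\mathcal C_n=\big[\hat\tau-\hat h/\sqrt n,\ \hat\tau+\hat h/\sqrt n\big],\qquad\hat h=\sup_{F\in\mathcal F}Q_F(1-\alpha+\eta).
\end{equation}
We set $\hat h=\infty$ if $\eta\ge\alpha$, and otherwise take the supremum of the empty set to be $0$. Under Assumption~\ref{a:iid}, let $\sigma_a^2(z)=\var\{y_a-\hat\mu_a(X)\mid Z=z\}$, with $\hat\mu$ held fixed, and put
\begin{equation}\label{e:s}
s_n^2(q)=\frac1n\sum_{i,a}\frac{c_a^2\sigma_a^2(Z_i)}{q_{ia}}.
\end{equation}

\begin{theorem}[Coverage and length of $\mathcal C_n$]\label{t:ci}
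(i) For every $n$, every design and every $\hat\mu$ and $q$, the interval $\mathcal C_n$ is valid.

\noindent(ii) Along a sequence of fixed populations, suppose that $\eta\to0$, $D\to D_\infty$ and $\sqrt n(\hat\tau-\tau_n)\xrightarrow{d}N(0,V)$. Then $\hat h\le\zeta(V+D_\infty)^{1/2}+o_p(1)$.

\noindent(iii) Under Assumption~\ref{a:iid}, if $\eta\to0$ in probability, then $\hat h\le\zeta s_n(q)+o_p(1)$.
\end{theorem}

Thus the interval has at most Neyman's length whenever a normal approximation holds, and it remains valid when none does. Under Assumption~\ref{a:pos}, one may also spend $1/n$ of the level on the Azuma--Hoeffding interval around $n^{-1}\sum_ic^T\{\hat\mu(X_i)+\hat r_i\}$ and intersect the two. This preserves the length bounds in (ii) and (iii), and gives length $O\{(\log n/n)^{1/2}\}$ for all populations.

\subsection{Machine Learning}\label{s:ml}

Under Assumption~\ref{a:pos}, the predictions can be learned by any algorithm from the first $n_0$ patients, where $n_0\to\infty$ and $n_0=o(n)$. Given their assignments, $\hat\mu$ is fixed and the remaining patients follow a known design that satisfies Assumption~\ref{a:pos}. Apply \eqref{e:ci} to the remaining patients with $\alpha-\alpha_n$ in place of $\alpha$, where $\alpha_n=\alpha(n_0/n)^{1/2}$.

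Estimate $\sum_{i\le n_0}c^TY_i$ by $\sum_{i\le n_0}c_{A_i}y_{iA_i}/p_{iA_i}$. The error is a martingale with variance at most $n_0/\eps$. By Chebyshev's inequality, combining the two parts gives a valid interval for $\tau_n$ after adding $\{n_0/(\eps\alpha_n)\}^{1/2}/n=o(n^{-1/2})$ to the half-length. Theorem~\ref{t:ci}(iii) applies with the first $n_0$ patients included in $W$. The learner need not converge or satisfy a Donsker condition.

\section{Pinning for Optimal Length and Universal Applicability}

\subsection{The Pinned Propensity Score}

The overlap of a design need not be small, but conditioning can always make it so. Fix $m\ge1$. Independently of the trial, draw $j_1,j_2,\dots$ i.i.d.\ uniformly from $\{1,\dots,n\}$, and draw $K$ uniformly from $\{0,\dots,m-1\}$. Let $U=(A_{j_1},\dots,A_{j_K})$. With the indices held fixed, the \emph{pinned propensity score} is
\[
q^U_{ia}=P(A_i=a\mid U).
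\]
If an entry of $q_i^U$ is below $\eps$, we replace that vector by the uniform one. The \emph{pinned interval} is \eqref{e:ci} computed with $q=q^U$ and with the design replaced by the conditional distribution of $A$ given $U$. Write $s_{n,m}=s_n(q^U)$.

\begin{theorem}[Universal applicability]\label{t:pin}
The pinned interval is valid. Under Assumption~\ref{a:pos}, it satisfies
\[
E\eta^2\le C(m^{-1/2}+mn^{-1/2}),
\]
where $C$ depends only on $k$, $L$ and $\eps$. If Assumption~\ref{a:iid} also holds, then for any $m=m_n\to\infty$ with $m_n=o(\sqrt n)$,
\[
\hat h\le\zeta s_{n,m_n}+o_p(1).
\]
\end{theorem}

In the next theorem, $s_{n,m}$ is evaluated at the true regression, so that $\sigma_a^2(z)=\sigma^2(z)$.

\begin{theorem}[Efficiency bound]\label{t:lb}
Suppose that Assumptions~\ref{a:pos}--\ref{a:add} hold. Consider any sequence of valid intervals whose half-lengths, under this one distribution of patients, are at most $\{\ell_n+o_p(1)\}/\sqrt n$. Here $\ell_n\ge0$ is a uniformly bounded function of $\cZ$, $A$ and the pinning draws.

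\noindent(i) We have
\[
\liminf_{m\to\infty}\ \liminf_{n\to\infty}\ E\{2\Phi(\ell_n/s_{n,m})-1\}\ge1-\alpha.
\]
(ii) Every subsequence of sample sizes has a further subsequence along which, for all $m_n\to\infty$ slowly enough,
\[
\liminf_nE\{2\Phi(\ell_n/s_{n,m_n})-1\}\ge1-\alpha .
\]
The further subsequence and the rate do not depend on the intervals. In particular, $\ell_n=(1-\delta)\zeta s_{n,m_n}$ is impossible for any $\delta\in(0,1)$.
\end{theorem}

Theorems~\ref{t:pin} and~\ref{t:lb} match, including the constant. The propensity that governs randomization-based inference is therefore $q^U$. It can differ both from the marginal probability $\pi$ of the i.i.d.\ theory and from the sequential probability $p_i$ of the martingale theory.

\subsection{When Validity from Randomization Alone Is Free}

Let $\pi$ be a probability vector with entries at least $\eps$, and let $\rho_\pi$ be the overlap of the original design with $q_i=\pi$. Consider the condition
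\begin{equation}
\rho_\pi\to0\quad\text{in probability}.\tag{O}
\end{equation}
Put $s_\pi^2=\sum_ac_a^2E\sigma_a^2(Z)/\pi_a$.

\begin{theorem}[Necessary and sufficient condition]\label{t:iff}
Suppose that Assumptions~\ref{a:pos} and~\ref{a:iid} hold and that $n_a(z)/n(z)\to\pi_a$ in probability for all $a$ and $z$.

\noindent(i) Under (O), the valid interval $\mathcal C_n$ with $q_i=\pi$ has half-length at most $\{\zeta s_\pi+o_p(1)\}/\sqrt n$.

\noindent(ii) Let all $c_a\ne0$. If some sequence of valid intervals meets this bound, with $\hat\mu=\mu$, under a distribution satisfying Assumption~\ref{a:add}, then (O) holds.
\end{theorem}

When $\hat\mu$ is consistent for $\mu(X)=E(Y\mid X)$, the semiparametric bound for the population effect is $\lim s_\pi^2+\var\{c^T\mu(X)\}$. Under (O), our interval is therefore asymptotically no longer than the efficient i.i.d.\ Wald interval. The second term is absent because our target is the effect among the enrolled patients. The two targets and the two lengths agree when the treatment effect is constant.

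It remains to check (O) for designs in use. For two arms, code the assignments as $\delta_i=\pm1$. Take vectors $f(z)\in\mathbb Z^d$, an inner product on $\mathbb R^d$, and a nonincreasing function $g\ge4\eps$ with $g(x)+g(-x)=1$. Consider the rule
\begin{equation}\label{e:rule}
P(\delta_i=1\mid\delta_1,\dots,\delta_{i-1})=g\big(\langle S_{i-1},f(Z_i)\rangle\big),\qquad S_i=\sum_{j\le i}\delta_jf(Z_j).
\end{equation}
This includes the stratified biased coin and Pocock--Simon minimization with the variance criterion and any weights.

\begin{theorem}[Minimization]\label{t:ps}
If the $Z_i$ are i.i.d., every rule \eqref{e:rule} satisfies (O) with $\pi=(1/2,1/2)^T$. So does its conditional design given the first $n_0=o(n)$ assignments.
\end{theorem}

Condition (O) does not follow from the usual assumptions on CAR.

\begin{example}
Let $\delta_1$ be a fair sign. Given $\delta_1$, let the other assignments be independent, with $\delta_i=(-1)^i\delta_1$ with probability $p\in(1/2,1)$. Under i.i.d.\ sampling, each assignment is marginally fair and all stratum imbalances are $O_p(\sqrt n)$, so Assumption~1 of Bannick et al.\ (2023) holds. Pinning reveals $\delta_1$ with probability tending to one as $m\to\infty$. Hence, under Assumption~\ref{a:add}, $s_{n,m}^2$ tends to $s_\pi^2/\{4p(1-p)\}$ as $n\to\infty$ and then $m\to\infty$. By Theorem~\ref{t:lb}, no valid interval avoids this factor.
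\end{example}

\section{Conclusion and Recommendation}

For sequential designs with a random element, random sampling of patients is not needed to justify covariate adjustment. Finite-sample validity for every patient sequence has no first-order cost exactly when the overlap vanishes, and otherwise its cost is given by the pinned propensity score. The overlap involves no responses, so it can be computed before unblinding by rerunning the allocation algorithm on the enrolled patients. We recommend reporting it, especially when sites close early.

The results have limits. We have not optimized $C_0$, and \eqref{e:ci} may be uninformative at ordinary sample sizes. It establishes what is attainable, and a practical version needs sharper constants. Responses must have a known bound. Permuted blocks violate Assumption~\ref{a:pos}, so our length results do not cover them, although classical finite-population theory does. Without additive errors, bounds on effect heterogeneity may permit shorter intervals.

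\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Ajtai, M., Aspnes, J., Naor, M., Rabani, Y., Schulman, L. J., and Waarts, O. (1998). Fairness in scheduling. \emph{J. Algorithms} 29.

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Austern, M. and Mackey, L. (2022). Efficient concentration with Gaussian approximation. arXiv:2208.09922.

Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y., and Ye, T. (2023). A general form of covariate adjustment in randomized clinical trials. arXiv:2306.10213.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89.

Bugni, F. A., Canay, I. A., and Shaikh, A. M. (2018). Inference under covariate-adaptive randomization. \emph{J. Amer. Statist. Assoc.} 113.

Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. \emph{Ann. Statist.} 12.

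Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.

Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} 23.

Howard, S. R., Ramdas, A., McAuliffe, J., and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.} 49.

Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.

Klosin, S. and Roth, J. (2026). Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674.

Li, X. and Zhao, A. (2026). Design-based theory for causal inference from adaptive experiments. arXiv:2602.21998.

Lin, W. (2013). Agnostic notes on regression adjustments to experimental data. \emph{Ann. Appl. Stat.} 7.

Liu, H. and Yang, Y. (2020). Regression-adjusted average treatment effect estimates in stratified randomized experiments. \emph{Biometrika} 107.

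Liu, X., Hu, F., and Ma, W. (2025). The properties of covariate-adaptive randomization procedures with possibly unequal allocation ratio. \emph{Ann. Appl. Stat.} 19.

Meyn, S. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

Montanari, A. (2008). Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990).

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics} 31.

Rafi, A. (2023). Efficient semiparametric estimation of average treatment effects under covariate adaptive randomization. arXiv:2305.08340.

Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA}.

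Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I., and Waudby-Smith, I. (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.

Sengupta, S., Khamaru, K., Ghosh, S., and Dasgupta, T. (2025). Design stability in adaptive experiments: implications for treatment effect estimation. arXiv:2510.22351.

Simon, R. (1979). Restricted randomization designs in clinical trials. \emph{Biometrics} 35.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Wang, R. and Chan, K. C. G. (2026). Randomization inference with general prediction models. arXiv:2612.20424.

Ye, T., Yi, Y., and Shao, J. (2022). Inference on the average treatment effect under minimization and other covariate-adaptive randomization methods. \emph{Biometrika} 109.
\par}

\appendix

\section{The Randomization Distribution and the Interval}

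In this section, $C$ and the implied constants depend only on $k$, $L$ and $\eps$.

\subsection{Helper Lemmas}

Let $M=E\{\xi(A)\xi(A)^T\}$. By \eqref{e:rho}, $\|M\|_{\rm op}\le\|M\|_F=n\rho$. Hence, for a fixed vector $x$ and a fixed symmetric matrix $H$,
\begin{align}
E\{x^T\xi(A')\}^2&\le n\rho\|x\|^2,\label{e:lin}\\
E\{\xi(A')^TH\xi(A'')\}^2&=\tr(HMHM)\le n^2\rho^2\|H\|_{\rm op}^2.\label{e:bil}
\end{align}
Since $N_a(z)-1=n(z)^{-1}\sum_{j:Z_j=z}\xi_{ja}/q_{ja}$, \eqref{e:lin} gives, for every nonempty stratum,
\begin{equation}\label{e:N}
E\{N_a(z)-1\}^2\le\eps^{-2}\rho\,n/n(z).
\end{equation}

\begin{lemma}[Rerunning the design on noise]\label{l:noise}
Let $e_1,\dots,e_n$ be martingale differences in $\mathbb R^k$ with $\|e_i\|\le C$ and conditional covariance matrices $\Gamma_i$. Let $A'$ be a run of the design independent of their filtration. Put
\[
B_i=\diag(c_a^2/q_{ia})-cc^T,\qquad v=n^{-1}\sum_i\tr(\Gamma_iB_i).
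\]
For every nonrandom function $\chi$ with $|\chi|\le1$ and every $t\in[0,1]$,
\[
E\Big|E'\big\{\chi(A')e^{\im tT(A',e)}\big\}-e^{-t^2v/2}E'\chi(A')\Big|^2\le C(\rho+n^{-1/2}).
\]
\end{lemma}

\begin{proof}
For arrays $b,\tilde b\in\mathbb R^{nk}$ with entries bounded by $C$, define
\[
R(b)=n^{-1/2}\sum_ib_i^Te_i,\qquad V(b,\tilde b)=n^{-1}\sum_ib_i^T\Gamma_i\tilde b_i,\qquad\mathcal E(b)=e^{\im tR(b)+t^2V(b,b)/2}.
\]
Let $b'_{ia}=c_a\xi_{ia}(A')/q_{ia}$, and define $b''$ in the same way from a further independent run $A''$.

\emph{Step 1: removing the calibration.} We have $|w_{ia}(A')-I(A_i'=a)/q_{ia}|\le2\eps^{-1}|N_a(Z_i)-1|$, with $N_a$ evaluated at $A'$. Orthogonality of the $e_i$ and \eqref{e:N} give
\[
EE'\{T(A',e)-R(b')\}^2\le C\sum_{z,a}\frac{n(z)}nE'\{N_a(z)-1\}^2\le C\rho.
\]

\emph{Step 2: two independent runs.} For fixed $b$, $\mathcal E(b)$ is a product of $n$ factors with bounded partial products. By Taylor's theorem, each factor has conditional mean $1+O(n^{-3/2})$. Telescoping gives $E\mathcal E(b)=1+O(n^{-1/2})$. Moreover,
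\[
\mathcal E(b)\overline{\mathcal E(\tilde b)}=\mathcal E(b-\tilde b)\,e^{t^2V(b,\tilde b)}.
\]
Expanding the product therefore yields
\[
\Big|E\big[\{\mathcal E(b)-1\}\overline{\{\mathcal E(\tilde b)-1\}}\big]\Big|\le C\{n^{-1/2}+E|V(b,\tilde b)|\}.
\]
Now $V(b',b'')=n^{-1}\xi(A')^TH\xi(A'')$, where $H$ is symmetric and block diagonal, has norm at most $C$, and is independent of $(A',A'')$. By \eqref{e:bil}, the mean of $|V(b',b'')|$ is at most $C\rho$. Writing a squared average over $A'$ as an average over $(A',A'')$, we obtain
\begin{equation}\label{e:two}
E\big|E'[\chi(A')\{\mathcal E(b')-1\}]\big|^2\le C(\rho+n^{-1/2}).
\end{equation}

\emph{Step 3: the variance.} Let $x_{ia}$ be the value of $b_i'^T\Gamma_ib_i'$ when $A_i'=a$. Then $\sum_aq_{ia}x_{ia}=\tr(\Gamma_iB_i)$, so $V(b',b')-v=n^{-1}x^T\xi(A')$. By \eqref{e:lin}, its second moment is at most $C\rho$. Also,
\[
|e^{-t^2v/2}\mathcal E(b')-e^{\im tR(b')}|\le C|V(b',b')-v|.
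\]
Multiply the average in \eqref{e:two} by $e^{-t^2v/2}\le1$, and apply this bound and Step 1.
\end{proof}

\begin{lemma}[Deconvolution]\label{l:dec}
Let $s_n\ge0$ be bounded. If $\eta$ and $\int_0^1|\hat\psi(t)-e^{-t^2s_n^2/2}|^2dt$ tend to zero in probability, then $\hat h\le\zeta s_n+o_p(1)$.
\end{lemma}

\begin{proof}
By passing to almost surely convergent subsequences, it suffices to treat nonrandom sequences. Suppose the conclusion fails. Then there are $\delta>0$ and, along a subsequence, $F_n\in\mathcal F$ with $Q_{F_n}(1-\alpha+\eta)>\zeta s_n+\delta$. Let $d_n$ be the corresponding values of $d$. We may assume that $s_n\to s$ and $d_n\to d$. Then $\varphi_{F_n}\to e^{-t^2(s^2-d)/2}$ in $L^2[0,1]$, which forces $d\le s^2$.

The inequality $F_n(|x|>2/u)\le2u^{-1}\int_0^u\{1-\mathrm{Re}\,\varphi_{F_n}(t)\}dt$ shows that $(F_n)$ is tight. Any weak limit has characteristic function $e^{-t^2(s^2-d)/2}$ on $[-1,1]$. It therefore has all the moments of $N(0,s^2-d)$, and so equals that law. Hence $Q_{F_n}(1-\alpha+\eta)\to\zeta(s^2-d)^{1/2}\le\zeta s$, a contradiction.
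\end{proof}

\subsection{Proof of Theorem~\ref{t:law}}

The vectors $e_i=\hat r_i-G_ir_i$ are bounded martingale differences, with
\[
\Gamma_i=G_i\{\diag(r_{ia}^2/p_{ia})-r_ir_i^T\}.
\]
Since $T$ is linear in its second argument,
\[
|T(A',\hat r)-T(A',r)-T(A',e)|\le Cn^{-1/2}\sum_i(1-G_i).
\]
Use $|e^{\im x}-1|^2\le2|x|$ and apply Lemma~\ref{l:noise} with $\chi(A')=e^{\im tT(A',r)}$. This gives
\begin{equation}\label{e:conv}
E\big|E'e^{\im tT(A',\hat r)}-e^{-t^2v/2}\varphi(t)\big|^2\le C\{\rho+(1+\beta)/\sqrt n\},
\end{equation}
where
\[
v=\frac1n\sum_iG_i\Big\{\sum_ac_a^2\,\frac{1-q_{ia}-p_{ia}}{q_{ia}}\,\frac{r_{ia}^2}{p_{ia}}+(c^Tr_i)^2\Big\}.
\]

The conditional mean of $\hat r_{ia}^2$ given the past is $G_ir_{ia}^2/p_{ia}$. So the first term of $\hat v$ differs from the first term of $v$ by an average of bounded martingale differences. The second term of $\hat v$ differs from $\sum_z\{n(z)/n\}\{c^Tr(z)\}^2$ by at most $Cn^{-1}\sum_z\|\sum_{i:Z_i=z}(\hat r_i-r_i)\|$. Finally,
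\[
D=n^{-1}\sum_i(c^Tr_i)^2-\sum_z\{n(z)/n\}\{c^Tr(z)\}^2 .
\]
It follows that $E|v-\hat v-D|\le C(n^{-1/2}+\beta/n)$. As $v$, $\hat v$ and $D$ are bounded, the same bound holds for the second moment. Multiplying the difference in \eqref{e:conv} by the bounded factor $e^{t^2\hat v/2}$ gives \eqref{e:eta}. \qed

\subsection{Proof of Theorem~\ref{t:ci}}

(i) We may assume $\eta<\alpha$. Let $F_0$ be the law of $T(A,r)$. Integrating \eqref{e:eta} over $t$ and applying Markov's inequality gives $P(F_0\notin\mathcal F)\le\eta$. Hence
\[
P(\tau_n\notin\mathcal C_n)\le\eta+P\{|T(A,r)|>Q_{F_0}(1-\alpha+\eta)\}\le\alpha.
\]

(ii) This follows from Theorem~\ref{t:law} and Lemma~\ref{l:dec} with $s_n^2=V+D_\infty$.

(iii) Condition on $\cZ$. The vectors $e_i=r_i-E(r_i\mid\cZ)$ are independent and bounded, with covariance matrices $\Sigma(Z_i)$, say. When all $N_a(z)\ge1/2$, the weights $w_{ia}$ sum to $n(z)$ over stratum $z$, so $T(A',r)=T(A',e)$. By \eqref{e:N}, this event has probability tending to one. Lemma~\ref{l:noise} with $\chi=1$ then shows that
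\[
\int_0^1|\varphi(t)-e^{-t^2v/2}|^2dt=o_p(1),\qquad v=s_n^2(q)-n^{-1}\sum_ic^T\Sigma(Z_i)c .
\]
By Chebyshev's inequality, $D=n^{-1}\sum_ic^T\Sigma(Z_i)c+o_p(1)$, so $v+D=s_n^2(q)+o_p(1)$. Apply Theorem~\ref{t:law} conditionally on the patients and $W$, and then Lemma~\ref{l:dec}. \qed

\section{Pinning and the Efficiency Bound}

\subsection{Proof of Theorem~\ref{t:pin}}

Validity follows from Theorem~\ref{t:ci}(i), applied conditionally on the indices and $U$. Let $p_i^U$ be the sequential probabilities of the conditional design, and let $G_i$, $\beta$ and $\rho$ refer to that design. By the chain rule for relative entropy, for fixed indices,
\[
E\sum_i\mathrm{KL}(p_i^U\,\|\,p_i)=E\log\frac{P(A\mid U)}{P(A)}=\mathrm H(U)\le m\log k,
\]
where $\mathrm H$ is entropy. If $G_i=0$, some entry of $p_i^U$ is below $2\eps$, while all entries of $p_i$ are at least $4\eps$. By Pinsker's inequality, that summand is at least $8\eps^2$. Hence $E\beta\le Cm$.

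Since $P(A_i=a\mid U)\ge2\eps P(G_i=1\mid U)$, the vector $q_i^U$ is replaced only if $P(G_i=0\mid U)>1/2$. So at most $2\beta$ vectors are replaced. Let $\Omega$ be the conditional covariance matrix of the indicators $I(A_i=a)$ given $U$. Then $M=\Omega+E(\xi\mid U)E(\xi\mid U)^T$, and so $\rho\le(\|\Omega\|_F+4\beta)/n$.

The rest is the pinning argument. Let $\mathrm I$ denote mutual information. By Pinsker's inequality, the squared Frobenius norm of the $(i,j)$ block of $\Omega$ has mean at most $2\,\mathrm I(A_i;A_j\mid U)$. Let $\mathrm H_l$ be the average of $\mathrm H(A_i\mid A_{j_1},\dots,A_{j_l})$ over $i$ and the indices. Averaging over $i$, $j$, the indices and $K$ gives
\[
\frac{E\|\Omega\|_F^2}{n^2}\le\frac2m\sum_{l=0}^{m-1}(\mathrm H_l-\mathrm H_{l+1})\le\frac{2\log k}m .
\]
Thus
\begin{equation}\label{e:pin}
E\beta\le Cm,\qquad E\rho\le C(m^{-1/2}+m/n),
\end{equation}
which gives the bound on $E\eta^2$. For the last claim, apply Theorem~\ref{t:ci}(iii) with the indices and $U$ included in $W$. \qed

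\subsection{Proof of Theorem~\ref{t:lb}}

Constants may now also depend on $c$, the distribution of patients and the bound on $\ell_n$.

(i) Fix $m$, and let $\mathcal U$ be the finite set of sequences of arms of length less than $m$. For $u\in\mathcal U$, let $q^u$ be the pinned propensity when $U=u$. Take it to be uniform if that value is impossible given $\cZ$ and the pinning draws.

\emph{Step 1: nearby populations.} For $h\in\mathbb R^{\mathcal U}$, put $\theta_{ia}=\sum_uh_uc_a/q^u_{ia}$. Define a law $P_h$, for large $n$, as follows. The covariates, $W$ and the pinning draws keep their distribution. Given these, patients are independent and $y_{ia}=\mu_a(X_i)+e_{ia}$. The error $e_{ia}$ has density $1+\theta_{ia}e/\sqrt n$ with respect to the law of $e$ given $X=X_i$. These densities are at least $1-O(n^{-1/2})$, so we can couple $e_{i1},\dots,e_{ik}$ to coincide with probability $1-O(n^{-1/2})$, and always when $h=0$. Finally, $A$ is drawn from the design.

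Then $P_0$ is the given law. Under $P_h$ the responses lie in $[0,1]$ and are generated without reference to $A$. A valid interval therefore has coverage at least $1-\alpha$ under every $P_h$.

Let $\tau_n^0=n^{-1}\sum_ic^T\mu(X_i)$. Since $\sum_ac_a=0$, the variable $\sum_ac_ae_{ia}$ has variance $O(n^{-1/2})$. Its mean given $\cZ$ and the pinning draws is $n^{-1/2}\sigma^2(Z_i)\sum_ac_a\theta_{ia}$. Hence, under $P_h$,
\begin{equation}\label{e:shift}
\sqrt n(\tau_n-\tau_n^0)=h^T\gamma_n+o_p(1),\qquad\gamma_{n,u}=s_n^2(q^u).
\end{equation}
The entries of $\gamma_n$ lie between two positive constants.

\emph{Step 2: the limit experiment.} Let $e_i=y_{iA_i}-\mu_{A_i}(X_i)$, and let $x_i\in\mathbb R^{\mathcal U}$ have entries $c_{A_i}/q^u_{iA_i}$. The likelihood ratio of the observed data is $\prod_i(1+h^Tx_ie_i/\sqrt n)$. Under $P_0$, its logarithm is $h^T\Delta_n-h^TJ_nh/2+o_p(1)$, where
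\[
\Delta_n=n^{-1/2}\sum_ix_ie_i,\qquad J_n=n^{-1}\sum_i\sigma^2(Z_i)x_ix_i^T .
\]
Let $R_n$ be $\sqrt n$ times the difference between the midpoint of the interval and $\tau_n^0$, viewed in $[-\infty,\infty]$. Set $R_n=0$ if the interval is empty or unbounded. Take a subsequence attaining the inner limit inferior in (i), along which $(U,\gamma_n,J_n,\ell_n,\Delta_n,R_n)$ converges in law under $P_0$ to some $(U,\gamma,J,\ell,\Delta,R)$.

By the central limit theorem, applied conditionally on $\cZ$, $A$ and the pinning draws, $\Delta$ is $N(0,J)$ given $(U,\gamma,J,\ell)$. So $\Lambda_h=\exp(h^T\Delta-h^TJh/2)$ has mean one, and $P_h$ is contiguous to $P_0$ on the observed data. By Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6), the vector also converges under $P_h$, to the law with density $\Lambda_h$ relative to its limit under $P_0$. The law of $(U,\gamma,J,\ell)$ does not depend on $h$. Contiguity carries the bound on the half-length over to $P_h$. By \eqref{e:shift} and the portmanteau theorem, the limit laws satisfy
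\[
P_h(|R-h^T\gamma|\le\ell)\ge1-\alpha\qquad\text{for every }h.
\]

\emph{Step 3: a normal prior.} Give the $h_u$ independent $N(0,\lambda^{-1})$ priors. Given the limit vector and the other coordinates of $h$, the coordinate $h_U$ is normal with variance $(J_{UU}+\lambda)^{-1}$. Coverage requires it to lie in an interval of half-length $\ell/\gamma_U$. Letting $\lambda\to0$,
\[
1-\alpha\le E\big\{2\Phi\big(\ell J_{UU}^{1/2}/\gamma_U\big)-1\big\}=\lim_nE\big\{2\Phi\big(\ell_nJ_{n,UU}^{1/2}/\gamma_{n,U}\big)-1\big\}.
\]
Now $\gamma_{n,U}=s_{n,m}^2$, and
\[
J_{n,UU}-\gamma_{n,U}=\frac1n\sum_{i,a}\frac{\sigma^2(Z_i)c_a^2}{(q_{ia}^U)^2}\{I(A_i=a)-q^U_{ia}\}.
\]
By \eqref{e:lin} for the conditional design and \eqref{e:pin}, this has second moment at most $Cm^{-1/2}+o(1)$. Therefore
\[
\liminf_nE\{2\Phi(\ell_n/s_{n,m})-1\}\ge1-\alpha-Cm^{-1/4},
\]
which proves (i).

(ii) Let $\tilde q^{\,l}_{ia}=P(A_i=a\mid\cZ,j_1,A_{j_1},\dots,j_l,A_{j_l})$, which is a martingale in $l$. Then $E_n(l)=n^{-1}E\|\tilde q^{\,l}\|^2$ is nondecreasing in $l$ and at most one, and
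\[
n^{-1}E\|\tilde q^{\,l}-\tilde q^{\,l'}\|^2=|E_n(l)-E_n(l')|.
\]
By a diagonal argument, choose a subsequence along which $E_n(l)\to E_*(l)$ for every $l$. Let $E_*(\infty)=\lim_lE_*(l)$. If $m_n\to\infty$ slowly enough, then $m_n=o(\sqrt n)$ and $E_n(m_n)\to E_*(\infty)$.

Use the same indices for $s_{n,m}$ and $s_{n,m_n}$, with independent lengths $K$ and $K_n$. Monotonicity gives $E_n(K_n)\to E_*(\infty)$ in probability. The expected fraction of replaced propensity vectors tends to zero, by \eqref{e:pin}. Hence
\[
\limsup_nE|s_{n,m_n}^2-s_{n,m}^2|\le C\Big[\frac1m\sum_{l<m}\{E_*(\infty)-E_*(l)\}\Big]^{1/2}.
\]
The right side tends to zero as $m\to\infty$, so (ii) follows from (i). \qed

\subsection{Proof of Theorem~\ref{t:iff}}

Part (i) follows from Theorem~\ref{t:ci}, since $\beta=0$.

For (ii), fix $m$ and let $d_{n,m}=n^{-1}\sum_i\|q_i^U-\pi\|^2\le2$. The average $n^{-1}\sum_i\sigma^2(Z_i)\{I(A_i=a)-\pi_a\}$ tends to zero in $L^1$. So does its conditional mean given $\cZ$, the indices and $U$. By \eqref{e:pin}, so does $n^{-1}\sum_i\sigma^2(Z_i)(q^U_{ia}-\pi_a)$. The identity
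\[
\frac1q=\frac1{\pi_a}-\frac{q-\pi_a}{\pi_a^2}+\frac{(q-\pi_a)^2}{q\pi_a^2}
\]
then gives $s_{n,m}^2\ge s_\pi^2+\kappa d_{n,m}-o_p(1)$, where $\kappa=\min_{a,z}c_a^2\sigma^2(z)>0$. So, for some $\kappa'>0$ not depending on $m$,
\[
2\Phi(\zeta s_\pi/s_{n,m})-1\le1-\alpha-\kappa'd_{n,m}+o_p(1).
\]
Theorem~\ref{t:lb}(i) with $\ell_n=\zeta s_\pi$ forces $\limsup_nEd_{n,m}\to0$ as $m\to\infty$.

Write $I(A_i=a)-\pi_a=\{I(A_i=a)-q_{ia}^U\}+(q_{ia}^U-\pi_a)$. We have $(x+y)(x+y)^T\preceq2xx^T+2yy^T$, and the Frobenius norm is convex and is monotone on positive semidefinite matrices. Hence $E\rho_\pi\le2E\rho+2Ed_{n,m}$, where $\rho$ is the pinned overlap. Let $n\to\infty$ and then $m\to\infty$, using \eqref{e:pin}. \qed

\section{Minimization}

\subsection{Helper Lemma}

The following drift argument is of the kind used by Hu and Zhang (2020). Let the strata be i.i.d., and let $\bar S$ be the orthogonal projection of $S$ onto the span of those $f(z)$ that have positive probability.

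\begin{lemma}\label{l:drift}
Under rule \eqref{e:rule} with nonconstant $g$, there are $C,\kappa>0$ such that
\[
E(\|\bar S_i\|^2-\|\bar S_{i-1}\|^2\mid S_{i-1})\le C-\kappa\|\bar S_{i-1}\|.
\]
On the states reachable from any initial state, the chain is irreducible and positive recurrent. Its return times have an exponential moment, and the stationary mean of $\|\bar S\|$ is at most $C/\kappa$.
\end{lemma}

\begin{proof}
With $x=\langle\bar S_{i-1},f(Z_i)\rangle$, the drift is $E\|f(Z_i)\|^2-2E[|x|\{1-2g(|x|)\}]$. The factor $1-2g(|x|)$ is nonnegative, and is bounded away from zero for large $|x|$. The maximum of $|\langle\cdot,f(z)\rangle|$ over strata of positive probability is a norm on the span. This proves the inequality. Every step can be undone, which gives irreducibility.

By Jensen's inequality, the drift of $\|\bar S\|$ is at most a negative constant outside a finite set. Jumps are bounded, so for small $\lambda>0$ the conditional mean of $e^{\lambda\|\bar S\|}$ contracts by a fixed factor outside that set. The remaining claims are the standard consequences of these drift conditions (Meyn and Tweedie, 2009, Chapters 11, 14 and 15).
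\end{proof}

\subsection{Proof of Theorem~\ref{t:ps}}

If $g$ is constant, the assignments are independent fair signs and the claim is immediate. Otherwise, run two copies $(S',S'')$ with the same strata and independent coins. On the states reachable from $(0,0)$, the pair is irreducible. Adding the two inequalities from Lemma~\ref{l:drift} shows that it is positive recurrent.

Reversing all signs in the second copy fixes $(0,0)$ and preserves the transition law, so it preserves the stationary law. The stationary mean of $\delta_i'\delta_i''$ is therefore zero. By the ergodic theorem, $n^{-1}\sum_i\delta_i'\delta_i''\to0$ almost surely from every reachable state. This average equals $2n^{-1}\xi(A')^T\xi(A'')$, so $E\rho_\pi^2\to0$ by bounded convergence.

For the conditional design, the two copies start at $(S_{n_0},S_{n_0})$. This state is reachable from $(0,0)$, and its laws are tight by positive recurrence. The same conclusion follows. \qed

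\subsection{Proof of Theorem~\ref{t:fail}}

\emph{Step 1: a chain on a cycle.} Let $R_1,R_2$ be the imbalances at the two recruiting sites, $R_0$ the imbalance at the third site, and $C_1,C_2$ those of the two sexes. Put $x=(-R_1,C_1,-R_2,C_2)$, so that $\sum_lx_l=R_0$. The four strata are the edges $12,23,34,41$ of a cycle. Each patient moves one unit across their edge. The move is from the higher end to the lower with probability $p$, and in a fair direction at a tie. For $p=1$ this is the edge orientation process of Ajtai et al.\ (1998).

Give the edges probabilities proportional to $(1,\omega,\omega^2,\omega^2)$. For $p<1$ and fixed $R_0$, Lemma~\ref{l:drift} gives a unique stationary law. Each $x_l$ has stationary mean increment zero. So the mean flow per step in the direction $1\to2\to3\to4\to1$ is the same on all four edges. The symmetry $x\mapsto-x$ shows that this flow is odd in $R_0$. In particular, it is zero when $R_0=0$. Let $\phi(p)$ be its value when $R_0=1$. We show that $\phi(p)\ne0$ apart from isolated $p$.

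\emph{Step 2: a finite closed set for $p=1$.} Let $(b_0,\dots,b_4)=(0,2,3,3,1)$. Let $\mathcal K$ be the finite set of integer vectors with sum one in which any $l$ coordinates sum to at most $b_l$. If $l$ coordinates attain this bound, each is at least $b_l-b_{l-1}$. Every other coordinate is then at most $b_{l+1}-b_l$, which is strictly smaller. So no unit can move into those $l$ coordinates, and $\mathcal K$ is closed.

A move across an edge with difference at least two lowers $\|x\|^2$. If there is no such edge, $x$ is a permutation of $(1,0,0,0)$ and lies in $\mathcal K$. Hence $\mathcal K$ is accessible from every state and carries every stationary law.

\emph{Step 3: the flow for $p=1$ and small $\omega$.} Let $\nu$ be any limit of stationary laws as $\omega\to0$, and let $P_{12},\dots,P_{41}$ be the transition operators of the edges. Dividing the stationarity equation by $1$, $\omega$ and $\omega^2$ in turn gives three relations:
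\begin{itemize}
\item $\nu(P_{12}\chi-\chi)=0$ for all functions $\chi$;
\item $\nu(P_{23}\chi-\chi)=0$ for functions of $(x_3,x_4)$;
\item $\nu(P_{34}\chi+P_{41}\chi-2\chi)=0$ for functions of $x_4$.
\end{itemize}

The first relation determines the law of $x_1-x_2$ given $(x_3,x_4)$. If this difference is odd, it is uniform on $\pm1$. If it is even, it takes the values $-2,0,2$ with probabilities $1/4,1/2,1/4$. So a move on edge $23$ raises $x_3$ with probability $1/2$, $3/4$, $7/8$ or $1$ when $x_1+x_2-2x_3$ is $0$, $1$, $2$ or at least $3$. For the negatives of these values the probabilities are complementary.

The second relation says that, given $x_4$, the coordinate $x_3$ has the stationary law of this birth and death chain. Solving its balance equations gives the following conditional probabilities of the values $(-1,0,1,2)$, in units of $1/248$.
\[
\begin{array}{c|cc}
&\text{law of }x_3&\text{law of }x_1\\\hline
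x_4=1&(62,124,62,0)&(62,124,62,0)\\
x_4=0&(28,112,96,12)&(30,117,94,7)\\
x_4=-1&(12,96,112,28)&(7,94,117,30)
\end{array}
\]
The laws for $x_4=2$ are those of the last row shifted down by one. The laws for $x_4=-2$ are those of the first row shifted up by one.

Let $u_3(l)$ and $u_1(l)$ be the probabilities that a move on edge $34$, respectively $41$, raises $x_4$ from $l$. The table gives $u_3(l)=u_1(l)$ for $l\in\{-2,1,2\}$, with values $1$, $1/8$ and $0$. It also gives
\[
u_3(0)=\tfrac{328}{496},\quad u_1(0)=\tfrac{319}{496},\qquad u_3(-1)=\tfrac{484}{496},\quad u_1(-1)=\tfrac{489}{496}.
\]
By the third relation, the law $(\nu_l)$ of $x_4$ is stationary for the birth and death chain with upward probabilities $(u_3+u_1)/2$. Thus $\nu_0>0$ and $973\,\nu_{-1}=345\,\nu_0$.

The mean flows per move on edges $34$ and $41$ are equal. Their limits are $\sum_l\nu_l\{2u_3(l)-1\}$ and $\sum_l\nu_l\{1-2u_1(l)\}$. Averaging the two shows that their common value is
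\[
\sum_l\nu_l\{u_3(l)-u_1(l)\}=\frac{9\nu_0-5\nu_{-1}}{496}>0.
\]
We may therefore fix $\omega>0$ so small that every stationary law for $p=1$ has positive flow.

\emph{Step 4: general $p$.} The constants $C$ and $\kappa$ in Lemma~\ref{l:drift} can be chosen uniformly for $p\in[3/4,1)$. The stationary laws are therefore tight as $p\to1$, and any limit is stationary for $p=1$. So $\phi(p)>0$ for $p$ near one.

Next, $\phi(p)$ is the expected flow during an excursion from a fixed state, divided by the expected length of the excursion. Both expectations are sums, over paths, of polynomials in $p$. Replacing $p$ by a complex $p'$ multiplies the modulus of the probability of a path of length $l$ by at most $\{1+|p'-p|/(1-p)\}^l$. By the exponential moment in Lemma~\ref{l:drift}, both sums converge uniformly for $p'$ near $p$. Hence $\phi$ is real analytic on $(1/2,1)$. It is not identically zero, so its zeros are isolated.

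\emph{Step 5: the estimators.} Fix $p$ with $\phi=\phi(p)\ne0$, and let $P_z$ be the probability of stratum $z$. The overall imbalance $C_1+C_2$ is $O_p(1)$, so each arm has $n/2+o_p(n)$ patients.

In (i), the ergodic theorem gives $n^{-1}\{n_1(z)-n_2(z)\}\to\pm\phi$, with the sign determined by $z$ and $R_0=\pm1$. Hence $n_1(z)/n(z)\to1/2\pm\phi/(2P_z)$, and the difference in means tends to $\pm2\phi$.

In (ii), the state at time $\lfloor n/2\rfloor$ is tight. So the imbalance in stratum $z$ grows at rate $0$ in the first half and at rate $\pm\phi$ in the second. The difference in means is $\pm\phi+o_p(1)$, and the post-stratified estimator is
\[
\pm P_z\Big(\frac{P_z+\phi}{2P_z+\phi}-\frac{P_z-\phi}{2P_z-\phi}\Big)+o_p(1)=\pm\frac{2P_z^2\phi}{4P_z^2-\phi^2}+o_p(1).
\]
Without the patient from the third site, $R_0=0$ throughout, and the same calculations apply with $\phi$ replaced by $0$. \qed

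\end{document}
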